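# Near-Optimal Computation of Valuations of the Dieudonné Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the computation of the degree of the Dieudonné determinant of an $n\times n$ skew polynomial matrix of degree $l$. Oki (2019) solved this problem in $O(l^2n^{\omega+2}+ln^{4.5})$ or $O(l^\omega n^{2\omega})$ operations, and classical row reduction needs $O(n^3l^2)$. We give a deterministic algorithm using $\tilde O(n^2l^2+n^\omega l^{\omega-1})$ operations for difference operators, and for differential operators in characteristic zero. Over an arbitrary skew polynomial ring it uses $\tilde O(n^2l^2+n^\omega l^{2\omega/3})$ operations.

We also prove that every deterministic black-box algorithm needs $\Omega(n^2l^2)$ shifts or differentiations. Hence the first bound is optimal up to logarithmic factors for $n\le l^{1.6}$. Its second term is essentially the cost of multiplying two such matrices. Finally, we give a faster algorithm for general split discrete valuation skew fields.

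## 1 Introduction

Let $F$ be a skew field with a discrete valuation $v$ (a *DVSF*). The Dieudonné determinant $\operatorname{Det}A$ of a nonsingular matrix $A$ over $F$ is defined only modulo commutators, but $\zeta(A):=v(\operatorname{Det}A)$ is a well-defined integer. We put $\zeta(A):=+\infty$ if $A$ is singular.

The principal example comes from operators. Let $K$ be a skew field, $\sigma$ an automorphism of $K$, and $\delta$ a left $\sigma$-derivation. The *skew polynomial ring* $S=K[s;\sigma,\delta]$ is defined by the rule
$$sa=\sigma(a)s+\delta(a)\qquad(a\in K),$$
and $-\deg$ is a discrete valuation on its quotient skew field. The cases $\sigma=\mathrm{id}$ and $\delta=0$ give differential and difference operators. In these cases $\deg\operatorname{Det}$ determines the number of degrees of freedom of a linear system [17, 23].

Oki [17] gave two algorithms for computing $\zeta$. This paper asks how fast the computation can be.

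### 1.1 Computational Model

Arithmetic operations and zero tests in $K$ have unit cost, and so does one call to $\sigma$, $\sigma^{-1}$ or $\delta$. This is the model of [17] with the oracle $\sigma$ added. For differential operators the two models coincide. We do not consider bit complexity.

Let $\omega_0$ be the exponent of matrix multiplication over the prime field of $K$, and fix $\omega$ with $\omega_0<\omega\le5/2$. One may take $\omega=2.38$ [11]. The notation $\tilde O$ hides factors polylogarithmic in the input size.

### 1.2 Contributions

Our main result is the following.

**Theorem 1.1.** *Let $A\in S^{n\times n}$ have degree at most $l\ge1$. We can deterministically decide whether $A$ is singular, and compute $\deg\operatorname{Det}A$ if it is not, in time*

1. *$\tilde O(n^2l^2+n^\omega l^{\omega-1})$ if $\delta=0$ or $K$ is a field of characteristic $0$;*
2. *$\tilde O(n^2l^2+n^\omega l^{2\omega/3})$ for every $(K,\sigma,\delta)$.*

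The table compares this with earlier bounds, taking $\omega=2.38$.

| Algorithm | Time | $l=1$ | $l=n$ |
|---|---|---|---|
| Combinatorial relaxation [17] | $O(l^2n^{\omega+2}+ln^{4.5})$ | $n^{4.5}$ | $n^{6.38}$ |
| Matrix expansion [17] | $O(l^\omega n^{2\omega})$ | $n^{4.76}$ | $n^{7.14}$ |
| Row reduction (Section 1.3) | $O(n^3l^2)$ | $n^3$ | $n^5$ |
| Theorem 1.1 | as above | $n^{2.38}$ | $n^4$ |

For ordinary polynomials, $\tilde O(n^\omega l)$ operations suffice [16]. No such bound is possible here. Call an algorithm *black-box* if it starts from the input coefficients and rational constants, uses only the operations of Section 1.1, and is correct over all fields of the class considered.

**Theorem 1.2.** *Let $n\ge3$ and $l\ge1$. Every deterministic black-box algorithm that decides the singularity of $n\times n$ matrices of degree at most $l$ over difference fields of characteristic $0$ makes at least $\lfloor n/3\rfloor^2l^2$ oracle calls on some input. The same holds over differential fields of characteristic $0$.*

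Thus Theorem 1.1(1) is optimal up to logarithmic factors when $n\le l^{(3-\omega)/(\omega-2)}$, which includes $n\le l^{1.6}$. The recently announced bound $\omega_0\le9/4$ in characteristic $0$ [18, 19] extends this range to $n\le l^{3-\varepsilon}$. If $\omega_0=2$, the theorem is optimal up to a factor $n^\varepsilon$ for all $n$ and $l$.

Two questions remain open. We show that the term $n^\omega l^{\omega-1}$ is essentially necessary for multiplication (Proposition 6.1), but we do not prove this for $\deg\operatorname{Det}$ itself. We also do not know whether the exponent $2\omega/3$ can always be lowered to $\omega-1$.

Our last result concerns a general *split* DVSF. Its elements are series $\sum_d a_d\pi^d$ in a uniformizer $\pi$ with coefficients in a skew subfield $K$, and $\pi a=\sum_{d\ge0}\delta_d(a)\pi^{d+1}$ for $a\in K$.

**Theorem 1.3.** *Let $A=\sum_{d=0}^lA_d\pi^d$ be an $n\times n$ matrix over a split DVSF, and let $M\ge1$ be such that $\zeta(A)\le M$ or $A$ is singular. With oracles for all $\delta_d$ and for $\delta_0^{-1}$, we can compute $\zeta(A)$ in time $O(n^\omega+M^2n^2+M^3n)$.*

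The bounds in [17], which do not use $\delta_0^{-1}$, are $O(M^3n^2+M^2n^\omega+Mn^{2.5})$ and $O(M^3n^2+M^\omega n^\omega)$.

### 1.3 Related Work

The best earlier bound that we know in our model is $O(n^3l^2)$. It comes from row reduction or Abramov's EG-elimination [1, 2]; see [20, Theorem 6] and Remark 7.1. Divide-and-conquer algorithms for $\delta=0$ appear in [3, 21]. They are subquadratic in the degree, but they target finite fields, where powers of $\sigma$ are cheap. Theorem 1.2 does not apply to that model.

We borrow several tools from commutative polynomial matrices:

- approximant bases [5, 12], extended to skew polynomials in [3, 4];
- partial linearization [13];
- the computation of kernels [25] and determinants [16] through approximants.

The usual recursion on two halves is too expensive here, because a cost of $n^2l^2$ does not fall when the dimension is halved and the degree doubled. We instead eliminate about $n/\log n$ columns at a time, using pivot rows of low degree.

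Products of operators have been reduced to products of matrices over specific coefficient rings [7, 10, 14, 22, 24], and the exponent $\omega-1$ appears in [10, 24]. Our multiplication algorithm uses no structure of the coefficient ring. It separates products with a progression-free set, an idea from Coppersmith–Winograd [11].

### 1.4 Organization

Section 2 gives preliminaries and Section 3 gives the multiplication algorithms. Sections 4 and 5 reduce $\deg\operatorname{Det}$ to multiplication. Section 6 proves the lower bounds, Section 7 treats split DVSFs, and Section 8 gives applications.

## 2 Preliminaries

### 2.1 Skew Polynomials

Except in Section 7, we put $\pi:=s^{-1}$ and $F:=K((\pi))$, the completion of the quotient skew field of $S$ for $v=-\deg$.

A polynomial has a *left form* $\sum a_ds^d$ and a *right form* $\sum s^da'_d$. Inputs are in left form. We have $as=s\sigma^{-1}(a)-\delta\sigma^{-1}(a)$. So a polynomial of degree $d$ in either form can be multiplied by $s$ on either side in time $O(d)$. Horner's rule converts between the two forms in time $O(d^2)$.

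Series are kept in left form. Given $d$ leading coefficients of a series, we can multiply it by $s$ or $\pi$ on either side, to the same relative precision, in time $O(d)$ [17, §7.1].

### 2.2 Matrices over the Valuation Ring

Let $R$ be the valuation ring of $F$. A matrix $X$ over $R$ is *proper*, and $X_0$ denotes its reduction modulo $\pi$. It is *biproper* if it is invertible over $R$, equivalently if $X_0$ is nonsingular. Conjugation by $\pi$ preserves these notions. We write $X[I,J]$ for a submatrix and $X[J]$ for the columns in $J$.

We use the following facts [17, §§3.2, 3.3, 4.1, 7.1].

- **(F1)** $\zeta(XY)=\zeta(X)+\zeta(Y)$, and $\zeta$ is additive over the diagonal blocks of a block triangular matrix. It vanishes on biproper matrices.
- **(F2)** A square proper $X$ satisfies $UXW=\operatorname{diag}(\pi^{\alpha_i})$ for some biproper $U,W$ and *exponents* $\alpha_i\in\mathbb N\cup\{\infty\}$. Then $\zeta(X)=\sum\alpha_i$, and the corank of $X_0$ is the number of positive exponents.
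- **(F3)** A nonsingular matrix over $S$ has $\deg\operatorname{Det}\ge0$. Indeed, Euclid's algorithm triangularizes it by elementary row operations.
- **(F4)** A nonsingular matrix over $K$ has nonzero entries along some permutation.

For a matrix of size $O(n)$ over $K$, block elimination finds the lexicographically first row basis and expresses the other rows in it in time $O(n^\omega)$ [15]. This does not use commutativity.

Call a column set $J$ *free* for a proper matrix $X$ if $X_0[J]$ has full column rank. Listing $J$ first, there is then a biproper $U$ with
$$UX=\begin{pmatrix}I&*\\O&X/J\end{pmatrix}.$$
The lower rows of $U$ form an $R$-basis $Y$ of the left kernel of $X[J]$, and $X/J=YX[J^c]$. Thus the *contraction* $X/J$ is defined up to a biproper left factor, and equalities between contractions are understood in this sense. The block form gives (C1) and (C2) below.

- **(C1)** If $X$ is square, then $\zeta(X/J)=\zeta(X)$.
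- **(C2)** A set $J'\supseteq J$ is free for $X$ if and only if $J'\setminus J$ is free for $X/J$. In that case $X/J'=(X/J)/(J'\setminus J)$.
- **(C3)** If $X_0[I,J]$ is nonsingular, then $Y[I^c]$ is biproper.

Property (C3) holds because the coordinates of a kernel vector outside $I$ are arbitrary and determine the others.

## 3 Multiplication Algorithms

### 3.1 General Skew Polynomial Rings

**Proposition 3.1.** *Two $n\times n$ matrices over $S$ of degree at most $l$ can be multiplied in time $O(n^2l^2+n^\omega l^{2\omega/3})$.*

*Proof.* Say that $AB$ has shape $(p,q,r;d)$ if $A$ is $p\times q$, $B$ is $q\times r$, and both have degree less than $d$. Suppose $d=be$. We give three reductions, in which all indexed pieces have degree less than $e$.

1. Write $A=\sum_{j<b}A_js^{je}$ and compute $s^{je}B=\sum_{k<2b}B_{jk}s^{ke}$. Then $AB=\sum_k(\sum_jA_jB_{jk})s^{ke}$. The inner sums form one product of shape $(p,bq,2br;e)$.
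2. The mirror image of this, using right forms, gives shape $(2bp,bq,r;e)$.
3. Write $A=\sum_{j<b}s^{je}A_j$ and $B=\sum_{k<b}B_ks^{ke}$. Then $AB=\sum_js^{je}\sum_k(A_jB_k)s^{ke}$. The $A_jB_k$ form one product of shape $(bp,q,br;e)$.

By Horner's rule, each reduction costs $O((pq+qr+pr)d^2)$, conversions included. Take $b=O(l^{1/3})$ with $b^3>l$ and apply the three in order:
$$(n,n,n;b^3)\to(n,bn,2bn;b^2)\to(2bn,b^2n,2bn;b)\to(2b^2n,b^2n,2b^2n;1).$$
Each step costs $O(n^2b^6)$. The last product is over $K$ and costs $O((b^2n)^\omega)$. ∎

### 3.2 Differential and Difference Operators

**Proposition 3.2.** *If $\delta=0$ or $K$ is a field of characteristic $0$, the product in Proposition 3.1 can be computed in time $\tilde O(n^2l^2+n^\omega l^{\omega-1})$.*

*Proof.* If $n\le\sqrt l$, Proposition 3.1 already gives $O(n^2l^2)$, since $\omega\le5/2$. Assume $n>\sqrt l$.

If $K$ is a field and $\sigma\ne\mathrm{id}$, then $\delta(ab)=\delta(ba)$ gives $\delta=\alpha(\sigma-\mathrm{id})$ for a fixed $\alpha\in K$. Hence $(s+\alpha)a=\sigma(a)(s+\alpha)$, and changing the variable to $s+\alpha$ costs $O(l^2)$ per entry. So two cases remain. In each we define an automorphism $\varphi$ of $S$ that fixes $K$.

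- *Difference case* ($\delta=0$). Put $\varphi(s)=qs$, where $q$ is central, $\sigma(q)=q$, and $1,q,\dots,q^{2l}$ are distinct. In characteristic $0$ take $q=2$. In characteristic $p$, replace $K$ by the ring $K\otimes\mathbb F_{p^e}$ with $e=O(\log l)$ and take $q\in\mathbb F_{p^e}$. This costs a polylogarithmic factor, and we divide only by central constants below.
- *Differential case* ($\sigma=\mathrm{id}$, characteristic $0$). Put $\varphi(s)=s+1$.

(Step 1: packing many products into one.) Behrend's construction [6] gives a set $U\subseteq\{0,\dots,l\}$ of size $l^{1-o(1)}$ with no nontrivial three-term arithmetic progression. Fix $\omega'\in(\omega_0,\omega)$. A tensor power of a fixed bilinear algorithm multiplies $m\times m$ matrices with at most $|U|$ multiplications, where $m=\Theta(|U|^{1/\omega'})$ and $m^2\le|U|$.

We have $m\le n$, so after padding we can cut $A$ and $B$ into $m^2$ blocks of order $n'=n/m$. The bilinear algorithm reads
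$$(AB)_{ij}=\sum_{u\in U}\gamma_{ij}(u)a_ub_u,\qquad a_u=\sum_{i,j}\alpha_{ij}(u)A_{ij},\qquad b_u=\sum_{i,j}\beta_{ij}(u)B_{ij},$$
with coefficients in the prime field. We never compute the $a_u$ or the $b_u$.

Define left $K$-linear maps on row vectors $f\in S^{n'}$ by
$$\mathcal A(f)=\sum_{u\in U}\varphi^{-u}\big(\varphi^{2u}(f)a_u\big),\qquad \mathcal B(f)=\sum_{u\in U}\varphi^u(f)b_u.$$
Then
$$\mathcal B(\mathcal A(f))=\sum_{w=0}^{2l}\varphi^w(f)c_w,\qquad c_w=\sum_{u,u'\in U,\ u+u'=w}\varphi^{u'-u}(a_u)b_{u'}.$$
Since $U$ is progression-free, $c_{2u}=a_ub_u$ for every $u\in U$.

Restrict $\mathcal A$ to degrees at most $2l$ and $\mathcal B$ to degrees at most $3l$. Their matrices over $K$ have order $O(ln')$, so multiplying them costs
$$O\big((ln')^{\omega'}\big)=O\big((nl)^{\omega'}/|U|\big)=O(n^\omega l^{\omega-1}).$$
The product gives the $n'\times n'$ matrices
$$G_p=\sum_w\varphi^w(s^p)c_w\qquad(0\le p\le2l).$$
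It remains to build the two factors and to recover $AB$, spending $\tilde O(l^2)$ per entry of $A$, $B$ and $AB$.

(Step 2: building the factors.) An entry $b$ of $A$ or $B$ contributes the polynomials
$$\sum_ug(u)\,\varphi^{xu}\big(\varphi^{yu}(s^p)b\big)=:\sum_rh_{p,r}s^r\qquad(0\le p\le3l).$$
Here $g$ is some $\alpha_{ij}$ or $\beta_{ij}$, and $(x,y)$ is $(-1,2)$ or $(0,1)$, respectively. Compute all $s^pb=\sum_rb_{p,r}s^r$ in time $O(l^2)$.

In the difference case,
$$h_{p,r}=b_{p,r}\sum_ug(u)q^{(xr+yp)u},$$
and only $O(l)$ different sums occur.

In the differential case, put $\lambda_e=\sum_ug(u)u^e$. The binomial theorem gives
$$\frac{r!}{p!}h_{p,r}=\sum_{0\le i\le p,\ j\ge0}\frac{y^ix^j\lambda_{i+j}}{i!\,j!}\cdot\frac{(r+j)!}{(p-i)!}\,b_{p-i,r+j}.$$
This is a two-dimensional convolution of size $O(l)\times O(l)$, which costs $\tilde O(l^2)$ [9].

(Step 3: recovering the product.) The block $(AB)_{ij}$ equals $\sum_wg(w)c_w$, where $g(2u)=\gamma_{ij}(u)$ for $u\in U$ and $g(w)=0$ otherwise.

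In the difference case, interpolate $g(w)=\sum_{p\le2l}g_pq^{wp}$. Since $G_p=s^p\sum_wq^{wp}c_w$, the block equals $\sum_pg_ps^{-p}G_p$. Horner's rule computes this in time $O(l^2)$ per entry.

In the differential case, interpolate $g(w)=\sum_{e\le2l}g_ew^e$. Expanding $w^e=((s+w)-s)^e$, we find that the block equals
$$\sum_i(-s)^i\sum_p\binom{i+p}{p}g_{i+p}G_p.$$
After scaling by factorials, the inner sums form one convolution of length $O(l)$ for each of the $O(l)$ coefficients of an entry. Horner's rule computes the outer sum. ∎

From now on, let $\eta=\omega-1$ in case (1) of Theorem 1.1 and $\eta=2\omega/3$ in case (2). Put
$$\mu(n,l):=n^2l^2+n^\omega l^\eta.$$
Then $1<\eta<2$, and multiplication costs $\tilde O(\mu(n,l))$.

Proper matrices $X,Y$ of size $O(n)$ can also be multiplied modulo $\pi^k$ in time $\tilde O(\mu(n,k))$. Indeed, if $X'$ and $Y'$ are the polynomial parts of $s^kX$ and $Ys^k$, then $XY\equiv\pi^kX'Y'\pi^k\pmod{\pi^k}$.

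## 4 Weighted Matrices and Approximants

### 4.1 Weighted Matrices

For an integer vector $t$, put $\pi^t=\operatorname{diag}(\pi^{t_i})$ and $|t|=\sum t_i$. Adding an integer to $t$ means adding it to every coordinate.

A *weighted matrix* $(A,t)$ is a matrix $A$ over $S$ with nonnegative integer *weights* $t_i$ such that row $i$ has degree at most $t_i$. Then $\hat A:=\pi^tA$ is proper. We store $A$ in right form, so that $\hat A_0$ can be read off. If $A$ is square and nonsingular, (F1) and (F3) give
$$\zeta(\hat A)=|t|-\deg\operatorname{Det}A\le|t|.\tag{1}$$

A *transformation* from $t$ to $t'$ is a matrix $P$ over $S$ with $\deg P_{ij}\le t'_i-t_j$. Then $\hat P:=\pi^{t'}P\pi^{-t}$ is proper and $\pi^{t'}PA=\hat P\hat A$.

We handle rows of large weight in two ways. The first is to *split* a row $a$ of weight $t_i>h$ at $h\ge1$. Write $a=a'+s^ha''$ with $\deg a'<h$. Append a zero column $j$ to the matrix, and replace the row by
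$$(a'\mid s^h)\ \text{ of weight }h,\qquad(a''\mid-1)\ \text{ of weight }t_i-h.$$
All the splits of one row can be made in a single pass over its coefficients.

**Lemma 4.1.** *Splitting preserves the total weight. If $(B,t')$ is the result, then $\{j\}$ is free for $\hat B$ and $\hat B/\{j\}=\hat A$.*

*Proof.* The new rows of $\hat B$ are $(\pi^ha'\mid1)$ and $\pi^{t_i-h}(a''\mid-1)$. Adding $\pi^{t_i-h}$ times the first to the second gives $(\pi^{t_i}a\mid0)$. ∎

The second way is to multiply a long row piece by piece.

**Lemma 4.2.** *Let $(N,\kappa)$ be a weighted matrix with $|\kappa|=O(nL)$, and let $B$ have degree $O(L)$. If both have $O(n)$ rows and columns, then $NB$ can be computed in right form in time $\tilde O(\mu(n,L))$.*

*Proof.* Write row $i$ of $N$ as $\sum_js^{jL}N^{(i,j)}$, where each piece has degree less than $L$. There are $O(n)$ pieces in total. Multiply them all by $B$ at once and convert the results to right form. Recombining them needs only additions. ∎

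### 4.2 Approximants

For a proper $X$ with $n$ rows, put
$$\Lambda_k(X)=\{x\in R^n\mid xX\equiv0\pmod{\pi^k}\}.$$

**Lemma 4.3.** *Let $X$ have $n$ rows and $O(n)$ columns and be given modulo $\pi^k$. Suppose $0\le t_i\le L$ and $1\le k\le2L$. In time $\tilde O(\mu(n,L))$ we can compute $t'$ and a transformation $P$ from $t$ to $t'$ such that*

1. *$t_i\le t'_i\le t_i+k$ for all $i$;*
2. *the rows of $\hat P$ form an $R$-basis of $\Lambda_k(X)$;*
3. *$\zeta(\hat P)=|t'|-|t|$.*

*Proof.* We recurse on $k$. Each entry $P_{ij}$ will have terms only in degrees from $t'_i-t_j-k$ to $t'_i-t_j$.

Let $k=1$. Sort the rows by increasing weight, and let $I$ be the first row basis of $X_0$. Each row $i\notin I$ of $X_0$ is a left combination, with coefficients $c_{ij}$, of rows $j\in I$ with $t_j\le t_i$. Let $P$ have unit diagonal, put
$$P_{ij}=-\sigma^{t_i}(c_{ij})s^{t_i-t_j}$$
for these pairs, and let all other entries be zero. Obtain $t'$ by increasing the weights in $I$ by one.

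Row $j\in I$ of $\hat P$ is $\pi e_j$. Row $i\notin I$ is $e_i$ plus a vector supported on $I$, and it is congruent to $e_i-\sum_jc_{ij}e_j$ modulo $\pi$. These rows lie in $\Lambda_1(X)$. They generate it, because an element of $\Lambda_1(X)$ supported on $I$ vanishes modulo $\pi$. Also $\zeta(\hat P)=|I|$.

For $k>1$, write $k=k_1+k_2$ with $k_1=\lceil k/2\rceil$. Compute $P_1$ and $t''$ for $(X,t,k_1)$. The matrix $X'=\hat P_1X\pi^{-k_1}$ is proper and known modulo $\pi^{k_2}$. Compute $P_2$ and $t'$ for $(X',t'',k_2)$. Then $P_2P_1$ satisfies all three conditions.

Let $P$ be $P_2P_1$ with the terms of degree less than $t'_i-t_j-k$ deleted from entry $(i,j)$. With $Z=\hat P_2\hat P_1$ we have $\hat P=Z+E\pi^{k+1}$ for a proper $E$. Since $\pi^kR^n\subseteq\Lambda_k(X)$, we also have $\pi^kI=Z'Z$ for a proper $Z'$. Hence $\hat P=(I+E\pi Z')Z$. The first factor is biproper, so the three conditions still hold.

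Finally we bound the cost. All weights stay at most $3L$. To find $P$, compute $Z$ modulo $\pi^{k+1}$ and undo the normalization. Passing between a transformation and its normalization takes $O(L)$ multiplications by $s^{\pm1}$ per entry, each costing $O(k)$. Thus a call of order $k$ costs $\tilde O(\mu(n,k))+O(n^2Lk)$, apart from its recursive calls. This also covers $k=1$. Since $\mu(n,k)/k$ is nondecreasing, each of the $O(\log L)$ levels costs $\tilde O(\mu(n,L))$. ∎

## 5 Elimination Algorithm

The *elimination problem* with bounds $(n,D)$, where $D\ge n$, is as follows.

> The input is a weighted matrix $(A,t)$ with at most $n$ rows, at most $2n$ columns and $|t|\le D$, together with a free set $J$ for $\hat A$. The output is a weighted matrix $(A',\bar t)$ with $\hat A'=\hat A/J$ and $|\bar t|\le|t|$.

Apply this to $(A[J]\mid I)$ with weights $t$, eliminating $J$. The output $(N,\kappa)$ satisfies $\pi^\kappa N=Y\pi^t$ for a basis $Y$ of the left kernel of $\hat A[J]$. So $N$ is a transformation from $t$ to $\kappa$ with $\hat N=Y$ and $|\kappa|\le|t|$. We call $(N,\kappa)$ a *kernel* of $(A[J],t)$.

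### 5.1 Eliminating One Block

Let $(A,t)$ have $O(n)$ rows and columns, and weights at most $L$. Let $J$ be a free set of size $m\ge1$.

**Block Step**

- **Phase 1a.** Apply Lemma 4.3 to $\hat A[J]$ with $k=2L$, obtaining $P$ and $t'$. Put $B=PA$ and $H=\{i\mid t'_i\ge k\}$.
- **Phase 2a.** Recursively compute a kernel $(N,\kappa)$ of $B[H,J]$ with weights $t'_i-k$.
- **Phase 3a.** Output the rows of $NB[H,J^c]$ with weights $\kappa+k$, and the rows of $B[H^c,J^c]$ with weights $t'_i$.

**Lemma 5.1.** *The block step outputs $\hat A/J$ with weights $\bar t$ satisfying $|\bar t|\le|t|$. Its recursive call has at most $2m$ rows and total weight at most $\min\{2mL,|t|\}$. The remaining work takes time $\tilde O(\mu(n,L))$. Moreover, if $\hat A_0[I,J]$ is nonsingular, then for every $h$,*
$$\sum_i(\bar t_i-h)^+\le\sum_i(t_i-h)^++\sum_{i\in I}t_i,\tag{2}$$
*where $x^+=\max\{x,0\}$.*

*Proof.* Take a biproper $U$ with $U\hat A[J]=\binom IO$. Then $\operatorname{diag}(\pi^kI_m,I)\,U$ is a basis of $\Lambda_k(\hat A[J])$, so it differs from $\hat P$ by a biproper left factor. It follows that $|t'|-|t|=mk$, and that $\pi^{-k}\hat P\hat A[J]$ is proper with full column rank modulo $\pi$.

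In particular, row $i$ of $B[J]$ has degree at most $t'_i-k$, and it is zero for $i\notin H$. So the call in Phase 2a is valid. For $i\in H$ we have $t'_i-t_i\ge L$, which gives $|H|\le mk/L=2m$. The weights in the call satisfy $t'_i-k\le t_i\le L$. This proves the bounds on the call, and Lemmas 4.2 and 4.3 bound the remaining work.

Put $\hat B=\hat P\hat A$. Conjugating $\hat N$ by $\pi^k$ shows that $N$, viewed as a transformation from $(t'_i)_{i\in H}$ to $\kappa+k$, gives a basis of the kernel of $\hat B[H,J]$. Adding the unit vectors outside $H$ gives a basis of the kernel of $\hat B[J]$. The kernel of $\hat A[J]$ lies in $\Lambda_k(\hat A[J])$, so multiplying this basis by $\hat P$ gives a basis of that kernel.

Thus the output is $QA[J^c]$ for a transformation $Q$ from $t$ to $\bar t$ such that $\hat Q$ is a kernel basis. This is the contraction. Since $N$ has $|H|-m$ rows,
$$|\bar t|\le\sum_{i\in H}(t'_i-k)+k(|H|-m)+\sum_{i\notin H}t'_i=|t'|-mk=|t|.$$

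By (C3) and (F4), there is a bijection $\rho$ from the output rows to $I^c$ with $Q_{i,\rho(i)}\ne0$. A nonzero polynomial has nonnegative degree, so $\bar t_i\ge t_{\rho(i)}$. The differences $\bar t_i-t_{\rho(i)}$ sum to at most $\sum_{i\in I}t_i$, because $|\bar t|\le|t|$. This gives (2). ∎

Suppose we take $L=\lceil D\rceil$, where $|t|\le D$. Then $|H|k\le|t'|\le D+mk<(m+1)k$, so $|H|=m$. The kernel in Phase 2a is then empty and no recursion is needed. This *direct method* solves the elimination problem in time $\tilde O(n^\omega D^2)$.

### 5.2 Eliminating All Columns

Let $n_*$ be the bound on the number of rows in the outermost call. Put $\tau=8\cdot72^2\lceil\log_2(2n_*)\rceil$. If $n\le\tau$, use the direct method. Otherwise put
$$b=\lfloor n/\tau\rfloor,\qquad h=2\lceil8D/n\rceil,\qquad L=2h\le36D/n,$$
and declare the columns in $J$ *active*.

**Elimination Algorithm**

- **Phase 1b.** While some row has weight greater than $L$, split it at $h$ and declare the new column active.
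- **Phase 2b.** If at most $n/4$ columns are active, eliminate them (if any) by one block step and halt.
- **Phase 3b.** Choose $b$ rows $I$ of weight at most $h/2$ and $b$ active columns $J'$ such that $\hat A_0[I,J']$ is nonsingular. Eliminate $J'$ by a block step and return to Phase 1b.

**Proposition 5.2.** *The elimination problem can be solved in time $\tilde O(\mu(n,D/n))$.*

*Proof.* By Lemmas 4.1 and 5.1 and (C2), the active set stays free, its contraction stays equal to the desired output, and the total weight never increases.

The choice in Phase 3b is possible. At most $2D/h\le n/8$ rows have weight greater than $h/2$. So the other rows of $\hat A_0$ have rank greater than $n/4-n/8\ge b$ on the active columns.

To count the rounds, consider the potential
$$\Phi=\#\{\text{active columns}\}+\frac1h\sum_i(t_i-h)^+.$$
Initially $\Phi\le n+D/h\le2n$. A split adds one active column and lowers the sum by $h$, so it preserves $\Phi$. By (2), Phase 3b lowers $\Phi$ by at least $b-b/2$. Hence Phase 3b runs at most $4n/b\le8\tau$ times.

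At most $2n$ columns are ever active. The number of rows minus the number of active columns is constant, and so is the number of inactive columns. Thus all matrices have size $O(n)$.

Let $T(n,D)$ be the worst-case time, and put
$$\nu(n,D):=\mu(n,D/n)=D^2+n^{\omega-\eta}D^\eta.$$
Lemma 5.1 gives
$$T(n,D)\le8\tau\,T(2n/\tau,\,72D/\tau)+T(n/2,D)+\tau\,\tilde O(\nu(n,D)).$$
The function $\nu$ is nondecreasing in both arguments, and $\nu(\lambda n,\lambda D)\le\lambda^2\nu(n,D)$ for $\lambda\le1$.

Let $f(j)$ be the supremum of $T/\nu$ over the calls with $n\le2^j$. The direct method has $T/\nu=\tilde O(1)$, and therefore
$$f(j)\le\Big(1+\frac{8\cdot72^2}{\tau}\Big)f(j-1)+\tilde O(1).$$
By the choice of $\tau$, the product of these factors over $j\le\lceil\log_2n_*\rceil$ is at most $e$. Hence $f=\tilde O(1)$. ∎

### 5.3 Computing the Degree

Let $A^{\mathrm{in}}$ be the input of Theorem 1.1, and put $D=nl$. We maintain a square weighted matrix $(A,t)$ and an integer $z$ such that
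$$|t|\le D,\qquad\zeta(\pi^lA^{\mathrm{in}})=z+\zeta(\hat A).\tag{3}$$
Initially $A=A^{\mathrm{in}}$, all weights equal $l$, and $z=0$.

**Degree Algorithm**

- **Phase 1c.** Let $r$ be the order of $A$. Put $h=\lceil D/r\rceil$ and $L=2h$. Split rows at $h$ until all weights are at most $L$. Let $r'$ be the new order.
- **Phase 2c.** Apply Lemma 4.3 to $\hat A$ with $k=2L$. If some $t'_i<k$, report "singular". Otherwise add $r'k-|t'|+|t|$ to $z$, and replace $(A,t)$ by $(PA,t'-k)$.
- **Phase 3c.** Let $c$ be the corank of $\hat A_0$. If $c=0$, output $nl-z$. If $c>r/4$, report "singular".
- **Phase 4c.** Let $J$ be a column basis of $\hat A_0$. Compute a kernel $(N,\kappa)$ of $(A[J],t)$, replace $(A,t)$ by $(NA[J^c],\kappa)$, and return to Phase 1c.

*Proof of Theorem 1.1.* Phases 1c and 4c preserve (3) by Lemma 4.1 and (C1). Phase 2c replaces $\hat A$ by $\pi^{-k}\hat P\hat A$ and increases no weight, so it preserves (3) by Lemma 4.3. If some $t'_i<k$, then $PA$ has a zero row, and $A$ is indeed singular.

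Before Phase 2c, write $U\hat AW=\operatorname{diag}(\pi^{\alpha_i})$ as in (F2). Then $\operatorname{diag}(\pi^{(k-\alpha_i)^+})\,U$ is a basis of $\Lambda_k(\hat A)$. Hence the exponents after Phase 2c are $(\alpha_i-k)^+$, and $c$ counts the $\alpha_i$ greater than $k$.

If $A$ is nonsingular, (1) gives $\sum\alpha_i\le D$, so $c\le D/k\le r/4$. Thus every report of singularity is correct. If $c=0$, then $\zeta(\hat A)=0$, and (3) gives $\deg\operatorname{Det}A^{\mathrm{in}}=nl-z$.

Phase 1c makes at most $D/h\le r$ splits, so $r'\le2r$. By Lemmas 4.2 and 4.3 and Proposition 5.2, one round costs $\tilde O(\nu(2r,2D))=\tilde O(\mu(n,l))$. The next round has order $c\le r/4$, so there are $O(\log n)$ rounds. ∎

## 6 Lower Bounds

### 6.1 Oracle Calls

We use an adversary argument. After the algorithm halts, we change $\sigma$ or $\delta$ in a direction that it has not queried.

*Proof of Theorem 1.2.* Put $h=\lfloor n/3\rfloor$ and $N=hl$. For $\deg b<N$ and $\deg c<2N$, the matrix
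$$\begin{pmatrix}1&b\\s^N&c\end{pmatrix}$$
is singular if and only if $c=s^Nb$.

A column $a'+a''s^l$ with $\deg a'<l$ can be replaced by the two columns $a'$ and $a''$, together with a new row having entries $s^l$ and $-1$ in these columns. This preserves singularity, as one sees by adding the second column times $s^l$ to the first. After at most $3h-2$ such steps and padding with an identity block, we obtain an $n\times n$ matrix of degree at most $l$. Its coefficients are $0$, $\pm1$ and coefficients of $b$ and $c$. It therefore suffices to show that testing $c=s^Nb$ needs $N^2$ calls.

Let $K=\mathbb Q(x_{j,i})$ with $0\le j<N$. In the difference case, $i$ ranges over $\mathbb Z$ and $\sigma(x_{j,i})=x_{j,i+1}$. In the differential case, $i$ ranges over $\mathbb N$ and $\delta(x_{j,i})=x_{j,i+1}$. Run the algorithm on $b=\sum_jx_{j,0}s^j$ and $c=s^Nb$.

Each call reveals one pair $(u,\sigma(u))$ or $(u,\delta(u))$. Suppose that there are fewer than $N^2$ calls. By linear algebra over $K$, there is a nonzero derivation
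$$\partial=\sum_{0\le j,i<N}e_{j,i}\frac{\partial}{\partial x_{j,i}}\qquad(e_{j,i}\in K)$$
that annihilates every such $u$. We construct an operator on an extension of $K$ that gives the same oracle answers, but for which $c\ne s^Nb$. The algorithm then runs identically and gives a wrong answer.

*Difference case.* Let $K'=K(\xi_i\mid i\in\mathbb Z)((\varepsilon))$. Extend $\sigma$ by $\xi_i\mapsto\xi_{i+1}$ and $\varepsilon\mapsto\varepsilon$, and let $\partial$ annihilate $\varepsilon$ and all $\xi_i$. The automorphism $\sigma'=\sigma\circ\exp(\varepsilon\xi_0\partial)$ agrees with $\sigma$ on every queried $u$. On the other hand,
$$\sigma'^N(x_{j,0})\equiv x_{j,N}+\varepsilon\sum_{i<N}\xi_{N-i}\,\sigma^{N-i}(e_{j,i})\pmod{\varepsilon^2}.$$
For some $j$ the sum is nonzero. So the coefficient of $s^{N+j}$ in $s^Nb$ has changed.

*Differential case.* Let $K'=K(\xi_0,\xi_1,\dots)$. Define a derivation by $\delta'|_K=\delta+\xi_0\partial$ and $\delta'(\xi_i)=\xi_{i+1}$. It agrees with $\delta$ on every queried $u$.

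Take the lexicographically least $(j,i)$ with $e_{j,i}\ne0$. By induction on $p$,
$$\delta'^{\,i+1+p}(x_{j,0})\in e_{j,i}\xi_p+K(\xi_0,\dots,\xi_{p-1}),$$
so $\delta'^N(x_{j,0})\notin K$. The coefficient of $s^j$ in $s^Nb$ is
$$\sum_{j'\le j}\binom N{j-j'}\delta'^{\,N-j+j'}(x_{j',0}).$$
By the choice of $j$, the terms with $j'<j$ lie in $K$. Hence this coefficient is not in $K$, and $s^Nb\ne c$. ∎

### 6.2 Multiplication

The following adapts the embeddings of [7, 10] to our setting.

**Proposition 6.1.** *Consider a program with rational constants, and without divisions or branching, that multiplies $n\times n$ matrices of degree at most $l$ over all difference fields, or over all differential fields, of characteristic $0$. It uses $\Omega(n^{\omega_0}l^{\omega_0-1})$ multiplications.*

*Proof.* Let the program use $T$ multiplications. Its correctness is a polynomial identity in the shifts or derivatives of the inputs. So it is also correct over every commutative difference or differential $\mathbb Q$-algebra. Keeping only the terms of degree at most two in the inputs, we may assume that it forms $T$ products of linear forms and is otherwise linear.

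In the difference case, take $K=V=\mathbb Q^{l+1}$ with the cyclic shift. In the differential case, take $K=\mathbb Q[x]$ and let $V$ consist of the polynomials of degree at most $l$. Every linear endomorphism of $V$ is induced by an operator of degree at most $l$ that depends linearly on it. In the second case, solving successively on $1,x,\dots,x^l$ gives coefficients of degree at most $2l$.

Each of the $T$ products then costs $O(l)$ nonscalar multiplications over $\mathbb Q$. Thus matrices of order $n(l+1)$ can be multiplied with $O(Tl)$ of them. At least $\frac12(n(l+1))^{\omega_0}$ are necessary [8, Chapters 14–15]. ∎

## 7 General Split DVSFs

For a general split DVSF we use a version of EG-elimination [1] that changes one row at a time. Facts (F1) and (F2) remain valid in this setting.

*Proof of Theorem 1.3.* Start with $B=A$ and $z=0$. We maintain $\zeta(A)=z+\zeta(B)$, with $B$ proper and known modulo $\pi^{M+1-z}$. We also maintain a row basis $I$ of $B_0$, a column set $J$ with $B_0[I,J]$ nonsingular, and the inverse of $B_0[I,J]$. The initialization costs $O(n^\omega)$.

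If $|I|=n$, output $z$. Otherwise, if $z=M$, then $\zeta(A)>M$ and we report "singular".

In the remaining case, take $i\notin I$. Use the stored inverse to find $u\in K^n$, supported on $I\cup\{i\}$, with $u_i=1$ and $uB_0=0$. Replace row $i$ of $B$ by $\pi^{-1}uB$ and increase $z$ by one. This preserves the invariant. If the new row of $B_0$ is independent of the rows in $I$, enlarge $I$ and $J$, and update the inverse by bordering in time $O(n^2)$.

Computing $uB$ costs $O(n^2M)$. If $\pi a=b$, the coefficients of $a$ satisfy
$$a_d=\delta_0^{-1}\Big(b_{d+1}-\sum_{k=1}^d\delta_k(a_{d-k})\Big).$$
So dividing the row by $\pi$ costs $O(nM^2)$. There are at most $M$ iterations. ∎

**Remark 7.1.** For a skew polynomial matrix $A$ of degree at most $l$, the same step replaces a row by $suA$, which again has degree at most $l$. By (1), at most $nl$ steps are needed. This gives the classical bound $O(n^3l^2)$, with only $O(n^2l^2)$ oracle calls. So Theorem 1.2 is tight up to a constant factor as a bound on oracle calls.

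## 8 Application: Linear Differential/Difference Equations

Let $K$ be a differential or difference field of characteristic $0$, and let $A=\sum_{d=0}^lA_ds^d$ be nonsingular. Consider the solution space of $Ay=0$ over an adequate extension of $K$, that is, one in which scalar equations have full solution spaces. Its dimension is $\deg\operatorname{Det}A$ in the differential case. In the difference case it is $\deg\operatorname{Det}A-\operatorname{ord}\operatorname{Det}A$, where $\operatorname{ord}$ is the $s$-adic valuation [17, §9.2].

**Corollary 8.1.** *This dimension can be computed in time $\tilde O(n^2l^2+n^\omega l^{\omega-1})$. Whether $A$ is invertible over $S$ can be decided within the same bound.*

*Proof.* In the difference case, the substitution $s\mapsto s^{-1}$ gives
$$\operatorname{ord}\operatorname{Det}A=nl-\deg\operatorname{Det}\sum_dA_ds^{l-d},$$
where the right-hand side is computed over $K[s;\sigma^{-1},0]$. The triangularization in (F3) shows that $A$ is invertible over $S$ exactly when $\deg\operatorname{Det}A=0$. Now apply Theorem 1.1. ∎

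## References

[1] S. A. Abramov. EG-eliminations. *J. Difference Equ. Appl.* 5, 1999.

[2] M. A. Barkatou, C. El Bacha, G. Labahn, E. Pflügel. On simultaneous row and column reduction of higher-order linear differential systems. *J. Symbolic Comput.* 49, 2013.

[3] H. Bartz, T. Jerkovits, S. Puchinger, J. Rosenkilde. Fast decoding of codes in the rank, subspace, and sum-rank metric. arXiv:2005.09916.

[4] B. Beckermann, H. Cheng, G. Labahn. Fraction-free row reduction of matrices of Ore polynomials. *J. Symbolic Comput.* 41, 2006.

[5] B. Beckermann, G. Labahn. A uniform approach for the fast computation of matrix-type Padé approximants. *SIAM J. Matrix Anal. Appl.* 15, 1994.

[6] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

[7] A. Bostan, F. Chyzak, N. Le Roux. Products of ordinary differential operators by evaluation and interpolation. *ISSAC*, 2008.

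[8] P. Bürgisser, M. Clausen, M. A. Shokrollahi. *Algebraic Complexity Theory*. Springer, 1997.

[9] D. G. Cantor, E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. *Acta Inform.* 28, 1991.

[10] Q. Chen, K. Ye. A quasi-optimal lower bound for skew polynomial multiplication. *ISSAC*, 2024.

[11] D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.* 9, 1990.

[12] P. Giorgi, C.-P. Jeannerod, G. Villard. On the complexity of polynomial matrix computations. *ISSAC*, 2003.

[13] S. Gupta, S. Sarkar, A. Storjohann, J. Valeriote. Triangular $x$-basis decompositions and derandomization of linear algebra algorithms over $K[x]$. *J. Symbolic Comput.* 47, 2012.

[14] J. van der Hoeven. FFT-like multiplication of linear differential operators. *J. Symbolic Comput.* 33, 2002.

[15] O. H. Ibarra, S. Moran, R. Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. *J. Algorithms* 3, 1982.

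[16] G. Labahn, V. Neiger, W. Zhou. Fast, deterministic computation of the Hermite normal form and determinant of a polynomial matrix. *J. Complexity* 42, 2017.

[17] T. Oki. Computing valuations of the Dieudonné determinants. arXiv preprint, first version July 2019.

[18] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.

[19] R. Pass. Matrix multiplication from polynomial packings: a constructive and elementary proof of $\omega\le9/4$. arXiv:2610.28627.

[20] S. Puchinger, J. Rosenkilde, W. Li, V. Sidorenko. Row reduction applied to decoding of rank metric and subspace codes. arXiv:1510.04728.

[21] S. Puchinger, S. Müelich, D. Mödinger, J. Rosenkilde, M. Bossert. Decoding interleaved Gabidulin codes using Alekhnovich's algorithm. arXiv:1604.05899.

[22] S. Puchinger, A. Wachter-Zeh. Fast operations on linearized polynomials and their applications in coding theory. *J. Symbolic Comput.* 89, 2018.

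[23] L. Taelman. Dieudonné determinants for skew polynomial rings. *J. Algebra Appl.* 5, 2006.

[24] K. Ye, Y. Cao, R. Qiu. Complexity of low-degree skew polynomial multiplication over finite fields. arXiv:2607.00476.

[25] W. Zhou, G. Labahn, A. Storjohann. Computing minimal nullspace bases. *ISSAC*, 2012.
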